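# The oracle rate for model selection in linear contextual bandits, by residual monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a contextual bandit with $K$ actions and a sequence of linear models, one of which, of unknown dimension $d_*$, is correct. Foster, Krishnamurthy and Luo (2019) asked whether the oracle regret $\tilde O(\sqrt{d_*T})$ is attainable, and whether eigenvalue conditions on the features can be avoided. We give a polynomial-time algorithm with regret $\tilde O(\sqrt{Kd_*T})$ for every context sequence fixed in advance, which answers both questions. The bound follows from an oracle inequality for arbitrary misspecified linear or kernel models. The algorithm sets its exploration level by a residual-based stopping rule, following the early stopping analysis of Blanchard, Hoffmann and Reiß. We also obtain adaptation to unknown Hölder smoothness without self-similarity. Finally, we extend the Marinov–Zimmert lower bound on the Pareto frontier for finite classes from proper algorithms to all algorithms.

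## 1. The problem and previous results

There are $T\ge2$ rounds and $K\ge2$ actions. In round $t$ the learner sees a context $x_t$, chooses $a_t\in[K]$ and observes $y_t=Y_t(a_t)$. The contexts are arbitrary and unknown, but fixed before play. The reward vectors $Y_t\in[-1,1]^K$ are independent, with means $f_t(a)$. The regret is
$$\mathrm{Reg}=\sum_{t=1}^T\Big(\max_a f_t(a)-f_t(a_t)\Big).$$
The case of i.i.d. pairs $(x_t,Y_t)$ is included by conditioning on the contexts.

In the model selection problem, the learner has nested feature maps of dimensions $d_1<d_2<\cdots$. The mean reward is linear in one of them, of unknown dimension $d_*$. If that map is known, the minimax regret is $\tilde\Theta(\sqrt{d_*T})$ [5].

Foster, Krishnamurthy and Luo [8] introduced this problem, suppressing the dependence on $K$. They left two questions open:

1. Can an algorithm "match the oracle rate for all values of $d_{m^\star}$ simultaneously"?
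2. Can model selection "be achieved without some type of eigenvalue condition"?

The main previous bounds, for fixed $K$, are as follows.

| Source | Regret, up to logarithms | Conditions |
|---|---|---|
| Foster, Krishnamurthy, Luo [8] | $d_*^{1/3}T^{2/3}$, or $T^{3/4}+\sqrt{d_*T}$ | i.i.d. contexts; eigenvalue bound on the action-averaged covariance |
| Chatterji, Muthukumar, Bartlett [4] | $\sqrt{d_*T}$ | two models; eigenvalue bound for every action |
| Lee et al. [16] | $d_*^{1/4}T^{2/3}+\sqrt{d_*T}$ | two models; distributional assumptions |
| Muthukumar, Krishnamurthy [19] | $d_*^{1/6}T^{5/6}$ | two models; i.i.d. sub-Gaussian contexts; no eigenvalue bound |
| Combinations of base algorithms [6, 17, 20] | $d_*\sqrt T$ | no eigenvalue bound |

The last bound is vacuous once $d_*\ge\sqrt T$. Other results reach the oracle rate under further structure, such as a lower bound on the nonzero coefficients [11] or diminishing returns along the hierarchy [15]. An earlier preprint version of [15] combines inverse gap weighting with the test of [8], and states $\tilde O(\sqrt{Kd_*T})$ for i.i.d. contexts under feature-diversity conditions. To our knowledge, the oracle rate was not known without such assumptions, even for two actions, two models and i.i.d. contexts.

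There are also negative results. Zhu and Nowak [22] rule out the oracle rate for large action sets. Marinov and Zimmert [17] rule it out for general finite classes, answering the COLT 2020 open problem [9]. Neither result decides the linear problem with a fixed number of actions.

## 2. Results

A *model* is a feature map $\phi^j$ from context–action pairs to a Hilbert space $\mathcal H_j$. We are given $M$ models, which need not be nested, bounded or correct. Write $\phi^j_t(a)=\phi^j(x_t,a)$ and $\mathcal N(G)=\operatorname{tr}\big(G(G+\mathrm{Id})^{-1}\big)$. Define
$$G_j=\sum_{t,a}\phi_t^j(a)\phi_t^j(a)^\top,\qquad N_j=1+\mathcal N(G_j),\qquad \Gamma_j=\log\det(\mathrm{Id}+G_j).$$
Thus $N_j$ is an effective dimension, and $N_j\le1+\min\{\Gamma_j,\dim\mathcal H_j\}$. Following [7], the misspecification of $\theta\in\mathcal H_j$ is measured by
$$\varepsilon_j(\theta)^2=\frac1T\sum_{t=1}^T\max_a\big(f_t(a)-\langle\theta,\phi_t^j(a)\rangle\big)^2 .$$
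Throughout, $C$ is a universal constant and $\lesssim$ hides a universal factor.

**Theorem 1 (oracle inequality).** Let $\delta\in(0,1/2]$ and $\Lambda=\log(MT/\delta)$. The algorithm of Section 3 takes only the models, $K$, $T$ and $\delta$ as input. With probability at least $1-\delta$,
$$\mathrm{Reg}\le C\inf_{j\in[M],\ \theta\in\mathcal H_j}\Big\{\sqrt{KT\big[\Gamma_j+\Lambda(N_j+\|\theta\|^2)\big]}+\sqrt K\,\varepsilon_j(\theta)\,T+N_j\Lambda^3\Big\}.$$

**Corollary 2 (linear model selection).** Let $\phi^1,\phi^2,\dots$ have dimensions $d_1<d_2<\cdots$ and norms at most 1. Put $\ell_\theta=\log\big(KT(1+\|\theta\|)/\delta\big)$. There is an algorithm for which, with probability at least $1-\delta$,
$$\mathrm{Reg}\le C\inf_{m,\theta}\Big\{\sqrt{Kd_mT\ell_\theta}+\sqrt K\,\varepsilon_m(\theta)\,T+d_m\ell_\theta^3\Big\}.$$
In particular, if a model of dimension $d_*$ is correct, then $\mathrm{Reg}=\tilde O(\sqrt{Kd_*T})$.

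This answers both questions of [8]. The first two terms are essentially the guarantee of SquareCB [10] when it is told both the model and its misspecification. Section 6 extends the conclusion to the unbounded sub-Gaussian setting used in [8].

**Corollary 3 (unknown smoothness).** Fix $K$ and $k$, and let $x_t\in[0,1]^k$ and $f_t(a)=f(x_t,a)$. A single algorithm has the following property for every $\beta>0$. Uniformly over all $f$ whose components $f(\cdot,a)$ lie in a fixed ball of the Hölder space $C^\beta$,
$$\mathbb E\,\mathrm{Reg}=O\Big(T\,(\log T/T)^{\beta/(2\beta+k)}\Big).$$

Up to the logarithm, this is the minimax rate without a margin condition [13, 21]. Gur, Momeni and Wager [12] showed that adaptation to the faster rates available *under* a margin condition is in general impossible, and recovered it by assuming self-similarity. Corollary 3 shows that the margin-free rate needs no such assumption.

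Linear structure cannot be dropped from these results. For two finite classes and any $c\ge1$, Marinov and Zimmert [17] achieve regret $\tilde O(c\sqrt T)$ on a singleton class together with $\tilde O(\max\{c,c^{-1}\log k\}\sqrt T)$ on a class of size $k$. In the stochastic setting they prove the matching lower bound for *proper* algorithms, which choose a policy before seeing the context. For improper algorithms they refute the guarantee requested in [9], but note that they cannot obtain the whole frontier. We obtain it.

**Theorem 4 (finite classes, all algorithms).** Let $k\ge2$ and $R_1\ge\sqrt T$. There is a two-action problem with i.i.d. data and classes of mean reward functions $\mathcal F_1=\{f^0\}\subset\mathcal F_2=\{f^0,\dots,f^k\}$ with the following property. If an algorithm has expected regret at most $R_1$ on $\mathcal F_1$ and at most $R_2\ge R_1$ on $\mathcal F_2$, then
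$$R_2\ge\min\Big\{\frac T{160},\ \frac{T\log k}{4000R_1}\Big\}.$$

**Limits of the results.** Corollary 2 is optimal in $d_*$ and $T$ up to logarithms. By [22], its dependence on $K$ cannot be made logarithmic, but we do not determine the best power of $K$. The assumption that contexts do not react to the learner is necessary (Proposition 8).

## 3. The algorithm

### The idea

Blanchard, Hoffmann and Reiß [2] increase the complexity of an estimator until its residual falls below a threshold. In dimension $d$ with unit noise, the squared residual fluctuates only by about $\sqrt d$. Their rule therefore attains the oracle error in the *weak* (prediction) norm, up to an additive $\sqrt d$. They then transfer this bound to the loss of interest.

In a bandit, the weak norm is the squared prediction error on the actions played. Inverse gap weighting [1, 10] with parameter $\gamma$ transfers it to regret:
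$$\text{regret}\ \lesssim\ KT/\gamma+\gamma\cdot(\text{cumulative weak error}).$$
We keep an error budget $D$, use $\gamma=\sqrt{KT/D}$, and double $D$ whenever a residual crosses its threshold. While no residual does so, the weak error is at most about $D+\sqrt{d_*}$. The remainder $\sqrt{d_*}$ limits adaptation in [2]. Here it costs only $\gamma\sqrt{d_*}\le\sqrt{Kd_*T}$, which is the oracle rate.

We therefore need a residual with $\sqrt d$ accuracy for an arbitrary design, unknown noise variances and very small action probabilities. We use a quadratic form with its diagonal deleted, as in [8, 14, 18], and a median-of-means vote. Three further steps remove the assumptions of earlier work.

- The form is built from the features of *all* actions, weighted by their known probabilities. No covariance matrix is estimated.
- Deleting the diagonal hides at most $O(d)$ rounds, and we charge these directly to the regret.
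- The weights are capped, so that misspecification on frequently played actions cannot mask errors on rarely played ones.

### Definition

Set
$$L=\lceil2\log(50MT^3/\delta)\rceil,\qquad B=48L,\qquad \mathcal Q=\{2^{-i}:0\le i\le\lceil\log_2T\rceil\}.$$
Each round receives an independent random label $b_t$. It equals $0$ with probability $1/2$, and each $b\in[B]$ with probability $1/(2B)$. Rounds with label $0$ are *training rounds*.

**Predictor.** For each model $j$, run the Vovk–Azoury–Warmuth forecaster on the training rounds. At a feature vector $z$ it predicts
$$\Big\langle z,\Big(\mathrm{Id}+zz^\top+\sum_sz_sz_s^\top\Big)^{-1}\sum_sy_sz_s\Big\rangle,\qquad z_s=\phi^j_s(a_s),$$
where $s$ ranges over past training rounds. Clip these predictions to $[-1,1]$. Let $g_t(a)$ be their average at action $a$, with weights proportional to $\exp(-\frac18\,\text{cumulative squared training loss})$.

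We use the standard guarantees for this forecaster and for exponential weights with an exp-concave loss [3, Theorem 11.8 and Section 3.3]. They give, on every data sequence and for all $j,\theta$,
$$\sum_{t:\,b_t=0}\Big[(y_t-g_t(a_t))^2-(y_t-\langle\theta,\phi^j_t(a_t)\rangle)^2\Big]\le\|\theta\|^2+\Gamma_j+8\log M.\tag{1}$$
The finite-dimensional statement suffices, because the features that occur span a finite-dimensional space.

**Actions.** The algorithm runs in epochs, starting with $D=B$. Let $\gamma=\sqrt{KT/D}$, let $\hat a_t$ maximise $g_t$, and put $\Delta_t(a)=g_t(\hat a_t)-g_t(a)$. Draw $a_t\sim p_t$, where
$$p_t(a)=\frac1{K+\gamma\Delta_t(a)}\quad(a\ne\hat a_t),$$
and $\hat a_t$ receives the remaining mass, which is at least $1/K$.

**Residuals.** The *fold* $I_b$ consists of the rounds of the current epoch, so far, that have label $b\in[B]$. For a fold $I$, a model $j$ and a cap $q\in\mathcal Q$, put
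$$w_t(a)=\min\{p_t(a),q\},\qquad Z_t=\frac{\sqrt{w_t(a_t)}}{p_t(a_t)}\,\big(y_t-g_t(a_t)\big)\,e_{a_t}\in\mathbb R^K,$$
where $e_a$ is the $a$th unit vector. Define $X:\mathcal H_j\oplus\mathbb R\to\mathbb R^{I\times[K]}$ by
$$X(\theta,c)(t,a)=\sqrt{w_t(a)}\,\big(\langle\theta,\phi^j_t(a)\rangle+c\,g_t(a)\big).$$
Finally, set
$$P=XX^*\big(XX^*+\tfrac qB\,\mathrm{Id}\big)^{-1},\qquad r=\max\{1,\operatorname{tr}P\},\qquad U=\sum_{s,t\in I,\ s\ne t}Z_s^\top P_{st}Z_t,$$
where $P_{st}$ are the $K\times K$ blocks of $P$. An empty fold has $U=0$ and $r=1$.

**Stopping rule.** Call a fold *loud* for $(j,q)$ if
$$U>D/B+87\sqrt r.\tag{2}$$
After each round, check whether some pair $(j,q)$ has at least $B/2$ loud folds. If so, end the epoch, double $D$ and empty the folds. The predictor is never restarted.

All matrices can be computed from Gram matrices of order at most $KT$. Given inner products of features, the running time is polynomial in $T$, $K$, $M$ and $\log(1/\delta)$.

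## 4. Three lemmas

**Lemma 5 (accuracy of the residual).** Let $Z_t\in\mathbb R^K$, $t\in I$, be independent, with means $\mu_t$ satisfying $\|\mu_t\|^2\le4$ and covariances $\Sigma_t\preceq4\,\mathrm{Id}$. Let $P$ be a deterministic symmetric matrix with $0\preceq P\preceq\mathrm{Id}$. Define $r$ and $U$ as above, and let $\mu=(\mu_t)_{t\in I}$ and $J=\{t:\operatorname{tr}P_{tt}>1/2\}$.

Then $|J|\le2r$, and with probability at least $15/16$ both of the following hold:
$$U\le2\|\mu\|^2+87\sqrt r,\tag{3}$$
$$\sum_{t\in I\setminus J}\|\mu_t\|^2\le4U+4\mu^\top(\mathrm{Id}-P)\mu+1300\sqrt r.\tag{4}$$

*Proof.* The bound on $|J|$ follows from $\sum_t\operatorname{tr}P_{tt}\le r$.

Let $P^\circ$ be $P$ with its diagonal blocks set to zero. Both $P$ and its block diagonal lie between $0$ and $\mathrm{Id}$, so $\|P^\circ\|_{\rm op}\le1$. Also $\|P^\circ\|_F^2\le\operatorname{tr}P^2\le r$. With $\xi=Z-\mu$,
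$$U=\mu^\top P^\circ\mu+2\mu^\top P^\circ\xi+\xi^\top P^\circ\xi .$$
The last two terms are centred. They are uncorrelated, because each monomial in their product contains some $\xi_t$ exactly once. For the same reason, the terms $\xi_s^\top P_{st}\xi_t$ with $s<t$ are pairwise uncorrelated. Hence
$$\operatorname{Var}U\le16\|\mu\|^2+4\sum_{s<t}\operatorname{tr}(\Sigma_sP_{st}\Sigma_tP_{ts})\le16\|\mu\|^2+32r.$$
By Chebyshev's inequality, with probability at least $15/16$,
$$|U-\mu^\top P^\circ\mu|\le16\|\mu\|+23\sqrt r.$$
On this event, (3) follows from $\mu^\top P^\circ\mu\le\|\mu\|^2$, $16\|\mu\|\le\|\mu\|^2+64$ and $r\ge1$.

Let $S$ be the left side of (4). We have $P_{tt}\preceq\mathrm{Id}$ for all $t$, and $P_{tt}\preceq\frac12\mathrm{Id}$ for $t\notin J$. Therefore
$$\mu^\top P^\circ\mu=\sum_t\mu_t^\top(\mathrm{Id}-P_{tt})\mu_t-\mu^\top(\mathrm{Id}-P)\mu\ \ge\ S/2-\mu^\top(\mathrm{Id}-P)\mu.$$
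Moreover $\|\mu\|^2\le S+8r$, so $16\|\mu\|\le S/4+256+46\sqrt r$. Thus
$$U\ge S/4-\mu^\top(\mathrm{Id}-P)\mu-325\sqrt r,$$
which is (4). ∎

From now on, write
$$m_t=f_t-g_t,\qquad \mu_t(a)=\sqrt{w_t(a)}\,m_t(a),\qquad \rho_t=\max_af_t(a)-\sum_ap_t(a)f_t(a)\in[0,2].$$
These quantities are determined before round $t$ is played. The vector $\mu_t$ depends on the cap $q$.

**Lemma 6 (from weak error to regret).** For every $q\in(0,1]$,
$$\rho_t\le2\gamma\|\mu_t\|^2+\frac{2K}\gamma+\frac1{2\gamma q}.$$

*Proof.* Drop the index $t$ and let $a^*$ maximise $f$. Then
$$\rho=\big[m(a^*)-\Delta(a^*)\big]+\sum_ap(a)\Delta(a)-\sum_ap(a)m(a).$$
The middle term is at most $K/\gamma$.

For every $a$ we have $1/w(a)\le K+\gamma\Delta(a)+1/q$. By the AM–GM inequality,
$$m(a^*)-\Delta(a^*)\le\gamma w(a^*)m(a^*)^2+\frac1{4\gamma w(a^*)}-\Delta(a^*)\le\gamma\|\mu\|^2+\frac{K+1/q}{4\gamma}.$$
Since $w(a)\ge q\,p(a)$, the same inequality gives
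$$-\sum_ap(a)m(a)\le\gamma\|\mu\|^2+\sum_a\frac{p(a)^2}{4\gamma w(a)}\le\gamma\|\mu\|^2+\frac1{4\gamma q}.$$
Add the three bounds. ∎

**Lemma 7 (standard).** Let $W_1,\dots,W_T\in[0,c]$ be adapted to a filtration, with conditional means $\bar W_t$. Each of the following holds with probability at least $1-e^{-L}$:
$$\sum_t\bar W_t\le2\sum_tW_t+2cL,\qquad\qquad\sum_tW_t\le2\sum_t\bar W_t+cL.$$

*Proof.* On $[0,1]$ we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. So the exponentials of the partial sums of $(\bar W_t/2-W_t)/c$ and of $(W_t-2\bar W_t)/c$ are supermartingales. Apply Markov's inequality. ∎

## 5. Proof of Theorem 1

Since $\mathrm{Reg}\le2T$, we may assume $K\le T$. The infimum in the theorem is deterministic and positive. Fix $(j,\theta)$ attaining it within a factor 2. Write $N=N_j$, $\Gamma=\Gamma_j$ and $\varepsilon=\varepsilon_j(\theta)$, and put
$$h_t(a)=f_t(a)-\langle\theta,\phi_t^j(a)\rangle,\qquad\eta_t=\max_a|h_t(a)|,\qquad \mathrm{Err}=\sum_{t=1}^T\sum_ap_t(a)m_t(a)^2.$$
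Note that $\sum_t\eta_t^2=T\varepsilon^2$, that $\mathrm{Err}\le4T$, and that $L,B\lesssim\Lambda$.

### Step 1. Four likely events

**(E1)** $\mathrm{Reg}\le2\sum_t\rho_t+2L$.

By Lemma 7, this fails with probability at most $e^{-L}$.

**(E2)** For every interval $\mathcal T\subseteq[T]$ and every $b\in[B]$,
$$\sum_{t\in\mathcal T}\rho_t\le4B\sum_{t\in\mathcal T:\,b_t=b}\rho_t+8BL.$$

Apply Lemma 7 to $\rho_t\mathbf 1\{b_t=b\}$, whose conditional mean is $\rho_t/(2B)$. By a union bound, (E2) fails with probability at most $T^2Be^{-L}$.

**(E3)** $\mathrm{Err}\le8R+12T\varepsilon^2+80L$, where $R=\|\theta\|^2+\Gamma+8\log M$.

Let $\zeta_t=y_t-f_t(a_t)$. In this paragraph sums run over training rounds, and $m_t,h_t$ are evaluated at $a_t$. Expanding (1) gives
$$\sum m_t^2\le R+\sum h_t^2+2\sum\zeta_t(h_t-m_t).$$
Given the past, $a_t$ and $b_t$, the variable $\zeta_t$ is centred and lies in an interval of length 2. By Hoeffding's lemma,
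$$\exp\sum\big[\zeta_t(h_t-m_t)/4-(h_t-m_t)^2/32\big]$$
has expectation at most 1. So with probability at least $1-e^{-L}$,
$$2\sum\zeta_t(h_t-m_t)\le\tfrac12\sum m_t^2+\tfrac12\sum h_t^2+8L,$$
and then $\sum m_t^2\le2R+3T\varepsilon^2+16L$. Lemma 7, applied to $\mathbf 1\{b_t=0\}m_t(a_t)^2\in[0,4]$, gives $\mathrm{Err}/2\le2\sum m_t^2+8L$. Thus (E3) fails with probability at most $2e^{-L}$.

**(E4)** After every round, for every model $j'$ and every $q\in\mathcal Q$, at least $7B/8$ of the current folds are *accurate*, meaning that they satisfy (3) and (4).

Generate $a_i$ from $p_i$ using an independent uniform variable $u_i$, and put $\omega_i=(u_i,Y_i)$. All the $\omega_i$ and all the labels are independent.

Fix $s\le t$ and $(j',q)$. Condition on a history of the first $s-1$ rounds after which an epoch starts. Consider the *frozen run*, which uses the same random variables from round $s$ onwards but never ends this epoch. It agrees with the true run for as long as the true epoch lasts.

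Condition further on all labels, and on $\omega_i$ for all training rounds. In the frozen run, $\gamma$ is constant, the contexts are fixed, and the predictor uses only training rounds. By induction on $i$, every $g_i$ and $p_i$ is now deterministic. So are the folds at time $t$, their matrices $P$, and the vectors $\mu_i$.

For a non-training round $i\ge s$, the vector $Z_i$ is now a function of $\omega_i$ alone, so these vectors are independent. We have $\mathbb EZ_i=\mu_i$ and $\|\mu_i\|^2\le4$. The matrix $\mathbb EZ_iZ_i^\top$ is diagonal, with entries
$$\frac{w_i(a)}{p_i(a)}\,\mathbb E\big(Y_i(a)-g_i(a)\big)^2\le4 .$$
By Lemma 5, each fold is inaccurate with probability at most $1/16$. These events are independent because the folds are disjoint. By the Chernoff bound, more than $B/8$ of them occur with probability at most $e^{-B/48}=e^{-L}$.

A union bound over $(s,t,j',q)$, using $|\mathcal Q|\le T$, shows that (E4) fails with probability at most $MT^3e^{-L}$.

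The total failure probability is at most
$$(3+48LT^2+MT^3)e^{-L}\le50MT^3Le^{-L}\le50MT^3e^{-L/2}\le\delta.$$
The rest of the proof is deterministic and assumes (E1)–(E4).

### Step 2. The budget never grows too large

Suppose the stopping rule ends an epoch with budget $D$. For some pair $(j',q)$, at least $3B/8$ folds are both loud and accurate. By (2) and (3), each such fold has $\sum_{t\in I_b}\|\mu_t\|^2>D/(2B)$. Since $w_t\le p_t$, summing over these folds gives $\mathrm{Err}>3D/16$.

By (E3), every budget used therefore satisfies
$$D\le\bar D:=\max\{B,\,11\,\mathrm{Err}\}\lesssim\Lambda+\|\theta\|^2+\Gamma+T\varepsilon^2.\tag{5}$$
As $\mathrm{Err}\le4T$ and $B\ge48$, there are at most $1+\log_2T\lesssim\Lambda$ epochs.

### Step 3. Regret within an epoch

Fix an epoch with budget $D$. Let $\mathcal T$ be the epoch without its last round, and put
$$n=|\mathcal T|,\qquad A=K\sum_{t\in\mathcal T}\eta_t^2+\|\theta\|^2+1.$$
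We claim that
$$\sum_{t\in\mathcal T}\rho_t\lesssim\sqrt{KTD}+B\sqrt{KTN/D}+\sqrt{nA}+BN+BL.\tag{6}$$
If $n\le A$, the left side is at most $2n\le2\sqrt{nA}$. So assume $n>A$.

*Choice of cap.* Put $q^*=\min\{1,\gamma^{-1}\sqrt{n/A}\}$. Since $\gamma\le T$, we have $q^*\ge1/T$. Choose $q\in\mathcal Q$ with $q\le q^*<2q$. Then
$$\gamma qA\le\sqrt{nA},\qquad \frac n{\gamma q}\le\frac{2n}\gamma+2\sqrt{nA}.\tag{7}$$
Consider the test for $(j,q)$ after the last round of $\mathcal T$. Let $P_b$, $r_b$, $J_b$ and $\mu^{(b)}$ be the quantities belonging to the fold $I_b$.

*Approximation error.* For $\lambda>0$, the ridge regression identity states that
$$\lambda\,\mu^\top(XX^*+\lambda\,\mathrm{Id})^{-1}\mu=\min_v\big\{\|\mu-Xv\|^2+\lambda\|v\|^2\big\}.$$
Take $\lambda=q/B$, so that the left side is $\mu^\top(\mathrm{Id}-P)\mu$. For $v=(\theta,-1)$, the vector $\mu^{(b)}-Xv$ has entries $\sqrt{w_t(a)}\,h_t(a)$. Since $w_t\le q$,
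$$\sum_{b=1}^B\mu^{(b)\top}(\mathrm{Id}-P_b)\mu^{(b)}\le\sum_{b=1}^B\Big(qK\sum_{t\in I_b}\eta_t^2+\frac qB\big(\|\theta\|^2+1\big)\Big)\le qA.\tag{8}$$

*Effective dimension.* Let $G^{(b)}=\sum_{t\in I_b}\sum_a\phi_t^j(a)\phi_t^j(a)^\top$. The function $\mathcal N(G)=\operatorname{tr}\big(\mathrm{Id}-(\mathrm{Id}+G)^{-1}\big)$ is increasing and concave on positive semidefinite matrices, and depends only on the nonzero eigenvalues. By the Sherman–Morrison formula, a positive rank-one perturbation increases it by at most 1.

We have $\operatorname{tr}P_b=\mathcal N(\frac BqXX^*)$, and the coordinate $c$ contributes a rank-one term to $XX^*$. Using $w_t\le q$ again gives $r_b\le1+\mathcal N(BG^{(b)})$. Since $\sum_bG^{(b)}\preceq G_j$, concavity and the Cauchy–Schwarz inequality yield
$$\sum_br_b\le BN,\qquad\sum_b\sqrt{r_b}\le B\sqrt N.\tag{9}$$

*Using the stopping rule.* The epoch did not end at this test. So there is a set $\mathcal G$ of at least $3B/8$ folds that are accurate and not loud. For $b\in\mathcal G$, inequality (4) and the failure of (2) give
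$$\sum_{t\in I_b\setminus J_b}\|\mu_t\|^2\le\frac{4D}B+1648\sqrt{r_b}+4\mu^{(b)\top}(\mathrm{Id}-P_b)\mu^{(b)}.$$
Apply Lemma 6 on $I_b\setminus J_b$. On $J_b$, use $\rho_t\le2$ and $|J_b|\le2r_b$. Summing over $\mathcal G$ with (8) and (9),
$$\sum_{b\in\mathcal G}\sum_{t\in I_b}\rho_t\lesssim BN+\gamma\big(D+B\sqrt N+qA\big)+\frac{Kn}\gamma+\frac n{\gamma q}.$$
Averaging (E2) over $b\in\mathcal G$ gives
$$\sum_{t\in\mathcal T}\rho_t\le11\sum_{b\in\mathcal G}\sum_{t\in I_b}\rho_t+8BL.$$
Now (6) follows from (7) and $\gamma D=KT/\gamma=\sqrt{KTD}$.

### Step 4. Summing over epochs

The budgets are $B,2B,4B,\dots$, and are at most $\bar D$. The first term of (6) increases geometrically, so its sum is $O(\sqrt{KT\bar D})$. The second term decreases geometrically, so its sum is $O(\sqrt{KTBN})$. By the Cauchy–Schwarz inequality,
$$\sum_{\text{epochs}}\sqrt{nA}\lesssim\sqrt{T\big(KT\varepsilon^2+\Lambda(\|\theta\|^2+1)\big)}.$$
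The remaining terms, together with the last round of each epoch, contribute $O(N\Lambda^3)$. Combining these bounds with (5) and (E1),
$$\mathrm{Reg}\lesssim\sqrt{KT\big[\Gamma+\Lambda(N+\|\theta\|^2)\big]}+\sqrt K\,\varepsilon T+N\Lambda^3.\qquad∎$$

## 6. Proofs of the corollaries

**Proof of Corollary 2.** If $d_m>T$ or $\|\theta\|>2^T$, the claimed bound for $(m,\theta)$ follows from $\mathrm{Reg}\le2T$.

Run the algorithm on the models $2^i\phi^m$ with $0\le i\le T$ and $d_m\le T$. There are at most $T(T+1)$ of them. For any remaining pair $(m,\theta)$, take the least $i\ge0$ with $2^i\ge\|\theta\|$. In the model $2^i\phi^m$, the parameter $2^{-i}\theta$ has norm at most 1 and misspecification $\varepsilon_m(\theta)$. Moreover,
$$N\le1+d_m,\qquad\Gamma\le d_m\log(1+4^iKT)\lesssim d_m\ell_\theta,\qquad\Lambda\lesssim\ell_\theta.$$
Theorem 1 gives the bound. The last assertion follows from $\min\{T,d_*\ell_\theta^3\}\le\ell_\theta^{3/2}\sqrt{d_*T}$. ∎

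**Unbounded rewards.** In [8], the data are i.i.d., the features and rewards are sub-Gaussian with scale $O(\tau)$, and the true parameter satisfies $\|\theta_*\|\le1$. Clip the rewards at $\pm c$, where $c=C\tau\sqrt{\log(KT/\delta)}$, and divide rewards and features by $c$.

For large enough $C$, Jensen's inequality and the sub-Gaussian tail bound give $\mathbb E[T\varepsilon(\theta_*)^2]\le\delta$ in the clipped problem. Also $\mathbb E\operatorname{tr}G\lesssim KTd_*$ for the correct model. By Markov's inequality, with probability at least $1-2\delta$ we have $T\varepsilon(\theta_*)^2\le1$ and $\Gamma\lesssim d_*\log(KT/\delta)$. On this event, clipping changes the regret by at most $2c\sqrt T$. Theorem 1, applied to the models of dimension at most $T$, therefore gives regret $\tilde O(\tau\sqrt{Kd_*T})$ with probability at least $1-3\delta$.

**Proof of Corollary 3.** For $1\le n\le T$ and $0\le l<T$, partition $[0,1]^k$ into $n^k$ equal cubes. The model $(n,l)$ has one feature for each action, each cube and each multi-index $\nu$ with $|\nu|\le l$. This feature equals $(x-z)^\nu$ on that action and cube, where $z$ is the centre of the cube, and is zero elsewhere. Run the algorithm on these $T^2$ models with $\delta=1/T$.

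For large $T$, take $l=\lceil\beta\rceil-1$ and let $\theta$ list the Taylor coefficients of $f$ at the centres. With constants depending on $K$, $k$, $\beta$ and the radius of the ball,
$$N+\|\theta\|^2=O(n^k),\qquad\Gamma=O(n^k\log T),\qquad\varepsilon=O(n^{-\beta}).$$
Theorem 1 gives
$$\mathbb E\,\mathrm{Reg}=O\big(\sqrt{Tn^k\log T}+Tn^{-\beta}+n^k\log^3T\big).$$
Choose $n=\lceil(T/\log T)^{1/(2\beta+k)}\rceil$. ∎

## 7. Lower bounds

In this section $K=2$ and action 1 always pays 0. Let $V_t$ be the number of plays of action 2 up to round $t$. As in the lower bounds of [2], good performance on a simple instance forces the learner to stop collecting information early, and the alternative hides in what has not been observed.

### Proof of Theorem 4

We use a two-action version of the construction in [17]. The new step is a martingale bound on the $\chi^2$-divergence, which allows the action to depend on the current context.

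Put $\Delta=\min\{1/4,\ \log k/(100R_1)\}$. Contexts are uniform on $\{-1,1\}^k$. Action 2 pays $\pm1$, with mean
$$f^0(x,2)=-\Delta\qquad\text{or}\qquad f^i(x,2)=-\Delta+2\Delta x_i\quad(1\le i\le k).$$
Let $\mathbb P_i$ be the law of the interaction under $f^i$, and let $\bar{\mathbb P}=k^{-1}\sum_{i\ge1}\mathbb P_i$. Put $n=\lceil8R_1/\Delta\rceil$, so that $n\Delta\le9R_1$. Since $\Delta\,\mathbb E_0V_T\le R_1$, we have $\mathbb P_0(V_T\ge n)\le1/8$.

We next bound $\bar{\mathbb P}(V_T\ge n)$. For this purpose we may force the algorithm to play action 1 after its $n$th play of action 2, because this does not change the event. The likelihood ratio of $\mathbb P_i$ to $\mathbb P_0$ after round $t$ is
$$Q_{i,t}=\prod_{s\le t}\big(1+2\Delta x_{s,i}\,\xi_s\mathbf 1\{a_s=2\}\big),\qquad\xi_s=\frac{y_s}{1-\Delta y_s}.$$
Under $\mathbb P_0$, given the past, $x_s$ and $a_s=2$, the variable $\xi_s$ has mean 0 and variance $(1-\Delta^2)^{-1}\le5/4$. So $Q_{i,t}^2(1+5\Delta^2)^{-V_t}$ is a supermartingale, and
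$$\mathbb E_0Q_{i,t}^2\le e^{5\Delta^2n}\le e^{45R_1\Delta}\le\sqrt k.$$

The average $\bar Q_t=k^{-1}\sum_iQ_{i,t}$ is a martingale. In the second moment of its increment, integrate out $\xi_t$ and then bound $\mathbf 1\{a_t=2\}$ by 1. The coordinates of $x_t$ are independent signs, independent of the past. Hence
$$\mathbb E_0(\bar Q_t-\bar Q_{t-1})^2\le\frac{5\Delta^2}{k^2}\,\mathbb E_0\Big(\sum_iQ_{i,t-1}x_{t,i}\Big)^2=\frac{5\Delta^2}{k^2}\sum_i\mathbb E_0Q_{i,t-1}^2\le\frac{5\Delta^2}{\sqrt k}.$$
As $R_1\ge\sqrt T$, we have $T\Delta^2\le10^{-4}\log^2k$. Therefore
$$\chi^2(\bar{\mathbb P}\,\|\,\mathbb P_0)=\mathbb E_0(\bar Q_T-1)^2\le5\cdot10^{-4}\,\frac{\log^2k}{\sqrt k}<0.002.$$
The total variation distance is thus below $1/8$, and $\bar{\mathbb P}(V_T\ge n)\le1/4$.

For the original algorithm, this gives $\bar{\mathbb E}V_T\le n+T/4$. Under $f^i$, each round with $x_{t,i}=1$ and $a_t=1$ costs $\Delta$. So
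$$R_2\ge\Delta\big(T/2-\bar{\mathbb E}V_T\big)\ge\Delta T/4-9R_1.$$
Since $R_1\le R_2$, we conclude that $R_2\ge\Delta T/40$. ∎

### Contexts must be fixed in advance

The following statement adapts the switching-bandit construction of [17] to nested linear models.

**Proposition 8.** If contexts may depend on past actions, then for no $\alpha\in[1/2,1)$ can an algorithm guarantee expected regret $\tilde O(T^\alpha d_*^{1-\alpha})$. This holds even with two actions and two nested linear models.

*Proof.* The contexts are $x_t=\min\{d,1+V_{t-1}\}\in[d]$. Action 1 has zero features. Action 2 has feature $1/\sqrt2$ in the small model and $(1,e_x)/\sqrt2\in\mathbb R^{d+1}$ in the large model.

In the null instance, action 2 pays $+1$ with probability $1/4$ and $-1$ otherwise, so the small model is correct. In the instance $\sigma\in\{-1,1\}^d$, it pays $\sigma_x$ at context $x$. The large model is then correct, with a parameter of norm $\sqrt{2d}$.

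Suppose the expected regret in the null instance is at most $d/4$. Then $\mathbb E_0V_T\le d/2$, so $\mathbb P_0(V_T<d)\ge1/2$.

Now draw the $\sigma_x$ independently with $\mathbb P(\sigma_x=1)=1/4$. The first $d$ plays of action 2 reveal $\sigma_1,\dots,\sigma_d$, which have the same law as the null rewards. Hence $\mathbb P(V_{t-1}<d)\ge1/2$ for every $t$. On this event, $\sigma_{x_t}$ is independent of the past and of $a_t$, so either action has conditional expected regret at least $1/4$. Some $\sigma$ therefore forces expected regret at least $T/8$.

Take $d=\lceil T^{(1+\alpha)/2}\rceil$. For large $T$, the proposed guarantee would give regret at most $d/4$ in the null instance and $o(T)$ for every $\sigma$. This is a contradiction. ∎
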